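\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[a4paper, margin=1.4in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathcal{C}_1}
\newcommand{\pr}{\chi_{\mathrm{pr}}}

\begin{document}

\title{Moments and topologies on unparameterised path space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hambly and Lyons \cite{HL}, the signature identifies a continuous path of bounded variation up to tree-like equivalence. Cass and Turner \cite{CT1} compared three topologies on the set of equivalence classes. They proved that all three are separable, that (1) the product topology is metrisable but admits no complete metric, (2) the quotient topology admits no metric at all, and (3) the $1$-variation distance between constant-speed tree-reduced representatives is incomplete.

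We give a short proof of this theorem. The three negative statements come from one observation: adding a drift $\epsilon t$ to the coordinate $y$ of a path changes the moment $\int x^k\,dy$ by exactly $\epsilon\int x^k\,dt$. The proof uses no compactness in path space, no $p$-variation estimates and no theorem about axis paths.
\end{abstract}
\maketitle

\section{Introduction}

The signature $S(\gamma)$ of a continuous path $\gamma:[0,1]\to V$ of bounded variation is the sequence of its iterated integrals. Its study goes back to Chen \cite{Chen}. Hambly and Lyons \cite{HL} showed that two paths have the same signature exactly when they are tree-like equivalent, and that each equivalence class $[\gamma]$ has a shortest member $\gamma^*$, which is unique once it is run at constant speed. The classes are called unparameterised paths, and the set of them is denoted by $\CC$.

Approximation theory and probability on $\CC$ require a topology. Cass and Turner \cite{CT1} examined three candidates:
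\begin{enumerate}
\item the product topology, in which convergence means convergence of each term of the signature;
\item the quotient of the $1$-variation topology on parameterised paths;
\item the topology of the metric $d([\gamma],[\sigma])=\|\gamma^*-\sigma^*\|_1$.
\end{enumerate}
The purpose of this note is to simplify the proof of their main theorem \cite[Section 3.1]{CT1}, which is Theorem \ref{thm:main} below. Its conclusions are these:
\begin{itemize}
\item Each of the three spaces is separable.
\item The product topology is induced by a metric, but by no complete metric.
\item The quotient topology is induced by no metric.
\item The metric $d$ is incomplete.
\end{itemize}

The proof in \cite{CT1} applies Baire's theorem to the balls $B(r)=\{[\gamma]:\|\gamma^*\|_1\le r\}$. The length $\|\gamma^*\|_1$ is hard to read from the signature, and most of the work goes into two facts about it. The first is that $B(r)$ is closed. This is deduced from compactness, using the Arzel\`a--Ascoli theorem, interpolation, and continuity of the signature in $p$-variation for $p>1$. The second is that $B(r)$ has empty interior. This uses continuity of the group operations, a construction of Lyons and Xu \cite{LX} of paths whose signatures agree to high order, and the fact that axis paths are tree-reduced. The last fact is proved through the asymptotics of the signature, and the statements about the other two topologies also depend on it. In their extension to rough paths \cite[Section 4]{CT2}, Cass and Turner replace the group operations and the Lyons--Xu paths by piecewise linear approximation. They still need the compactness of $B(r)$ and the fact that irreducible piecewise linear paths are tree-reduced. The result on the product topology also appears in \cite[Theorem 1.4.26]{CS}.

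We replace length by the moments $m_k=\int x^k\,dy$, where $x$ and $y$ are two coordinates of the path, and we replace $B(n)$ by the larger set
\[
F_n=\{[\gamma]: |m_k(\gamma)|\le n^{k+1}\text{ for all }k\}.
\]
Each moment is a multiple of one coordinate of the signature, so $F_n$ is closed by definition. Each moment is linear in $y$, and this shows in a few lines that $F_n$ has empty interior, even in the quotient topology. The statements about the product and quotient topologies follow without identifying a single tree-reduced path. For the metric $d$ we need only paths with two segments, and the same moments show that these are tree-reduced.

\subsection{Sources and scope}
Several ideas are kept from \cite{CT1,CT2}: the use of Baire's theorem, the perturbation of an out-and-back excursion, the diagonal choice of a closed set in the quotient, and the arguments for separability and for the inclusions between the topologies. It is classical that polynomial line integrals can be read from the signature. Boedihardjo, Ni and Qian \cite{BNQ} interpret them, for closed planar curves, as moments of the winding number. What is new here, to our knowledge, is the use of the sets $F_n$ and the identity \eqref{eq:drift} in place of the results on length listed above.

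We treat paths of bounded variation only, and not the rough paths of \cite{CT2}. The Hambly--Lyons theorem is quoted because the product topology and the metric $d$ are defined by means of it. No result of \cite{CT1} or \cite{CT2} is used.

\section{Signatures and moments}

Let $V$ be a finite-dimensional real inner product space with $\dim V\ge2$. This restriction is implicit in \cite{CT1}, and it is needed: if $\dim V=1$, all three spaces are the real line.

We write $C_1$ for the space of continuous paths $\gamma:[0,1]\to V$ of bounded variation with $\gamma_0=0$. Its norm $\|\gamma\|_1$ is the length of $\gamma$, and its zero is the constant path $o$. The concatenation $\gamma*\sigma$ runs through $\gamma$ and then through a translate of $\sigma$, each at double speed. The reversal of $\gamma$ is $\overleftarrow{\gamma}_t=\gamma_{1-t}-\gamma_1$.

\begin{definition}
The signature of $\gamma\in C_1$ is $S(\gamma)=(1,S_1(\gamma),S_2(\gamma),\dots)$, where
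\[
S_k(\gamma)=\int_{0<t_1<\dots<t_k<1}d\gamma_{t_1}\otimes\dots\otimes d\gamma_{t_k}\in V^{\otimes k}.
\]
\end{definition}

The same integral taken against $k$ different paths is $k$-linear and is bounded by the product of their lengths. Hence $S_k$ is continuous on $C_1$. We also recall Chen's identities \cite{Chen} in the tensor algebra,
\begin{equation}\label{eq:chen}
S(\gamma*\sigma)=S(\gamma)S(\sigma),\qquad S(\gamma*\overleftarrow{\gamma})=S(o)=\mathbf 1.
\end{equation}
Two paths are tree-like equivalent, written $\gamma\sim_\tau\sigma$, if $\gamma*\overleftarrow{\sigma}$ factors continuously through a loop in a real tree.

\begin{theorem}[\cite{HL}; see also \cite{BGLY}]\label{thm:HL}
Paths $\gamma,\sigma\in C_1$ satisfy $\gamma\sim_\tau\sigma$ if and only if $S(\gamma)=S(\sigma)$. Each equivalence class contains a path of least length, and this path is unique up to parameterisation.
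\end{theorem}

Such a path is called tree-reduced. We write $[\gamma]$ for the class of $\gamma$, $\gamma^*$ for its constant-speed tree-reduced member, $\CC$ for the set of classes and $\pi:C_1\to\CC$ for the quotient map.

\begin{notation}
Fix orthonormal vectors $v_1,v_2\in V$. Given $\gamma\in C_1$, put $x_t=\langle\gamma_t,v_1\rangle$ and $y_t=\langle\gamma_t,v_2\rangle$. For integers $k\ge1$ and for $\epsilon>0$, define
\[
m_k(\gamma)=\int_0^1x_t^k\,dy_t,\qquad \gamma^\epsilon_t=\gamma_t+\epsilon t\,v_2 .
\]
\end{notation}

We use three properties of these moments. First, the $k$-fold iterated integral of $x$ over $[0,t]$ is $x_t^k/k!$, so
\begin{equation}\label{eq:sig}
m_k(\gamma)=k!\,\big\langle S_{k+1}(\gamma),\,v_1^{\otimes k}\otimes v_2\big\rangle .
\end{equation}
In particular $m_k(\gamma)$ depends only on $[\gamma]$. Second,
\begin{equation}\label{eq:bound}
|m_k(\gamma)|\le\|x\|_\infty^k\,\|\gamma\|_1\le\|\gamma\|_1^{k+1}.
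\end{equation}
Third, the path $\gamma^\epsilon$, which lies at distance $\epsilon$ from $\gamma$, has coordinates $x_t$ and $y_t+\epsilon t$, so
\begin{equation}\label{eq:drift}
m_k(\gamma^\epsilon)-m_k(\gamma)=\epsilon\int_0^1x_t^k\,dt .
\end{equation}

\subsection{A family of tree-reduced paths}

\begin{example}\label{ex:spike}
Let $\lambda_t=(1-|2t-1|)\,v_1$. For $a>0$ the path $a\lambda$ is a segment followed by its reversal. By \eqref{eq:chen} we have $\lambda^*=o$, and $[\sigma*(a\lambda)]=[\sigma]$ for every $\sigma\in C_1$.
\end{example}

An arbitrarily small drift removes all the cancellation in $\lambda$. This is a special case of a result on piecewise linear paths in \cite{LX}, but the moments give a direct proof. It is needed only for the incompleteness of $d$.

\begin{lemma}\label{lem:wedge}
For every $\epsilon>0$ we have $(\lambda^\epsilon)^*=\lambda^\epsilon$.
\end{lemma}

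\begin{proof}
The path $\lambda^\epsilon$ has velocity $\pm2v_1+\epsilon v_2$, so it has constant speed and length $\sqrt{4+\epsilon^2}$. Let $\gamma\sim_\tau\lambda^\epsilon$ have coordinates $x,y$. Since $m_k(\lambda)=0$, \eqref{eq:sig}--\eqref{eq:drift} give
\[
\frac{\epsilon}{k+1}=m_k(\lambda^\epsilon)=m_k(\gamma)\le\|x\|_\infty^k\,\|\gamma\|_1\qquad\text{for all }k.
\]
The left side does not decay geometrically, so $|x_s|\ge1$ for some $s$. Moreover $\gamma$ ends at $S_1(\gamma)=S_1(\lambda^\epsilon)=\epsilon v_2$. Therefore
\[
\|\gamma\|_1\ge|\gamma_s|+|\epsilon v_2-\gamma_s|\ge\sqrt{1+y_s^2}+\sqrt{1+(\epsilon-y_s)^2}\ge\sqrt{4+\epsilon^2},
\]
the last step being the triangle inequality in $\mathbb R^2$.
\end{proof}

\section{The three topologies on unparameterised path space}

The topologies of \cite{CT1} are defined as follows.
\begin{enumerate}
\item The product topology $\pr$ makes the injection $S:\CC\to\prod_{k\ge0}V^{\otimes k}$ a homeomorphism onto its image. It is metrisable, because a countable product of metric spaces is metrisable.
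\item The quotient topology $\chi_\tau$ consists of the sets $U$ for which $\pi^{-1}(U)$ is open in $C_1$.
\item The metric topology $\chi_d$ is induced by $d([\gamma],[\sigma])=\|\gamma^*-\sigma^*\|_1$.
\end{enumerate}

\begin{proposition}\label{prop:incl}
We have $\pr\subseteq\chi_\tau\subseteq\chi_d$. In particular, each of these topologies is Hausdorff.
\end{proposition}

\begin{proof}
The first inclusion holds because every $S_k$ is continuous on $C_1$. For the second, the identity map $(\CC,\chi_d)\to(\CC,\chi_\tau)$ is the isometry $[\gamma]\mapsto\gamma^*$ followed by the continuous map $\pi$.
\end{proof}

\subsection{Metrisability and completeness}
The next proposition handles the product and quotient topologies together.

\begin{proposition}\label{prop:F}
For each integer $n\ge1$, the set
\[
F_n=\{[\gamma]\in\CC:|m_k(\gamma)|\le n^{k+1}\text{ for all }k\ge1\}
\]
is closed in $\pr$, contains the class of every path of length at most $n$, and has empty interior in $\chi_\tau$.
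\end{proposition}

\begin{proof}
The first two claims follow from \eqref{eq:sig} and \eqref{eq:bound} respectively. Suppose that $[\sigma]\in U\subseteq F_n$ with $U\in\chi_\tau$. Put $\gamma=\sigma*(a\lambda)$, with $a$ so large that the coordinate $x$ of $\gamma$ exceeds $n$ on some interval of positive length. By Example \ref{ex:spike}, $\gamma$ lies in the open set $\pi^{-1}(U)$. Hence so does $\gamma^\epsilon$ for some $\epsilon>0$. Both $[\gamma]$ and $[\gamma^\epsilon]$ then belong to $F_n$, and \eqref{eq:drift} gives
\[
\epsilon\int_0^1\Big(\frac{x_t}{n}\Big)^{k}dt=\frac{m_k(\gamma^\epsilon)-m_k(\gamma)}{n^k}\le2n\qquad\text{for all }k.
\]
But the left side tends to infinity as $k\to\infty$ through even integers.
\end{proof}

We can now prove the theorem of Cass and Turner.

\begin{theorem}\label{thm:main}
The space $\CC$ is separable in each of $\pr$, $\chi_\tau$ and $\chi_d$. Moreover:
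\begin{enumerate}
\item $\pr$ is metrisable, but no complete metric induces it;
\item $\chi_\tau$ is not first countable, and hence not metrisable;
\item the metric space $(\CC,d)$ is not complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Constant-speed paths are Lipschitz, so $[\gamma]\mapsto(\gamma^*)'$ embeds $(\CC,d)$ isometrically in the separable metric space $L^1([0,1];V)$. Thus $\chi_d$ is separable, and so are the two weaker topologies.

(1) Metrisability was noted above. By Propositions \ref{prop:incl} and \ref{prop:F}, the sets $F_n$ are closed with empty interior in $\pr$, and they cover $\CC$. By Baire's theorem, no complete metric induces $\pr$.

(2) Let $U_1,U_2,\dots$ be any $\chi_\tau$-open neighbourhoods of $[o]$. By Proposition \ref{prop:F} we can choose $z_n\in U_n\setminus F_n$. The set $\pi^{-1}(z_n)$ is closed in $C_1$, being a fibre of $S$, and it contains no path of length at most $n$. Each ball in $C_1$ therefore meets only finitely many of these sets, so their union is closed. The union does not contain $o$. It follows that $\CC\setminus\{z_1,z_2,\dots\}$ is a $\chi_\tau$-open neighbourhood of $[o]$ which contains none of the $U_n$. So $[o]$ has no countable neighbourhood base.

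(3) By Lemma \ref{lem:wedge}, $d([\lambda^\epsilon],[\lambda^\delta])=\|\lambda^\epsilon-\lambda^\delta\|_1=|\epsilon-\delta|$ for $\epsilon,\delta>0$. The sequence $([\lambda^{1/n}])_{n\ge1}$ is therefore Cauchy. If it had a limit $[\sigma]$, then $\lambda^{1/n}\to\sigma^*$ in $C_1$, and so $\sigma^*=\lambda$. This is impossible, since $\lambda$ is not tree-reduced.
\end{proof}

Item (2) is phrased in \cite{CT1,CT2} as the incompatibility of first countability with regularity, although the closed set built in \cite{CT1} also contradicts first countability alone. The other comparisons made in \cite{CT1} now need no further constructions; deducing strictness from non-metrisability follows \cite{CT2}.

\begin{corollary}
Both inclusions in Proposition \ref{prop:incl} are strict. If $\chi$ is any topology with $\pr\subseteq\chi\subseteq\chi_\tau$, then $(\CC,\chi)$ is not a Baire space and is not locally compact.
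\end{corollary}

\begin{proof}
The topologies $\pr$ and $\chi_d$ are metrisable, while $\chi_\tau$ is not. The sets $F_n$ cover $\CC$ and are closed with empty interior in $\chi$, so $(\CC,\chi)$ is not Baire. Finally, $\chi$ is Hausdorff, and locally compact Hausdorff spaces are Baire.
\end{proof}

\begin{remark}
The $\sigma$-compactness of $\pr$ \cite[Proposition 4.2]{CT1} is not part of Theorem \ref{thm:main} and was not used above. It can be recovered by a standard weak continuity argument. Give the closed ball $K_r$ of radius $r$ in $L^2([0,1];V)$ its compact weak topology, and consider the paths $\gamma=\int_0^\cdot f$ with $f\in K_r$. Then $S_k(\gamma)$ is the integral of $f^{\otimes k}$ against the indicator of a simplex. Replace this indicator by a finite linear combination of indicators of boxes, with $L^2$ error at most $\delta$. The integral becomes weakly continuous in $f$ and changes by at most $\delta r^k$. Hence $f\mapsto S_k(\gamma)$ is continuous on $K_r$, and the image of $K_r$ in $(\CC,\pr)$ is compact. This image contains every class with $\|\gamma^*\|_1\le r$.
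\end{remark}

Item (3) concerns the metric $d$ and not its topology, which is shown to be Polish in \cite{CT2}. Our argument does not decide whether $\chi_\tau$ is completely regular, a question raised in \cite{CT1}.

\end{document}
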